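# A short proof of Keum's theorem on K3 surfaces with an automorphism of order 60

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keum proved that, in characteristic 0 or $p>5$, there is exactly one K3 surface with a cyclic group of automorphisms of order 60. We give a short proof that works in all these characteristics at once. A character identity shows that the subgroup of order 3 fixes a curve of genus at least 5. A degree count turns this curve into an equation $y^2+x^3+f(t)=0$, from which the theorem can be read off.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$ or $p>5$, and let $\zeta\in k$ be a primitive 60th root of unity. Let $X_{60}$ be the elliptic K3 surface, and $g_{60}$ the automorphism of it, given by
$$y^2+x^3+t^{11}-t=0,\qquad g_{60}(t,x,y)=(\zeta^6t,\ \zeta^2x,\ \zeta^3y).$$

**Theorem** (Keum [K1]). *Let $X$ be a K3 surface over $k$ and $g$ an automorphism of $X$ of order 60. Then:*

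1. *The action of $\langle g\rangle$ on $H^0(X,\Omega_X^2)$ has kernel of order 5 and image of order 12.*
2. *The pair $(X,\langle g\rangle)$ is isomorphic to $(X_{60},\langle g_{60}\rangle)$.*

Throughout, $n$ denotes the order of $g$ on $H^0(X,\Omega^2_X)$.

### Earlier proofs

Keum treats the possible values $n=60,30,20,15,12,10$ separately.

- For $n=60$ he eliminates seven families of eigenvalue lists by studying fixed loci. He eliminates the last list by computing the canonical class of a resolution of $X/\langle g^{12}\rangle$.
- For $n=30,20,15,10$ he refers to further case analyses in [K2].
- For $n=12$ he determines the eigenvalues, obtains an elliptic fibration from $X/\langle g^{30}\rangle\cong\mathbf F_4$, and analyses its singular fibres.

Over $\mathbb C$, the partial statement $n\ne60$ is due to Xiao [X] and Machida–Oguiso [MO]. Zhang [Z] reproved it with the holomorphic Lefschetz formula, solving 16 linear equations in 30 unknowns by computer. It also follows from Bayer-Fluckiger's work on isometries of lattices [B].

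Brandhorst and Hofmann [BH] classify finite group actions on complex K3 surfaces using the Torelli theorem and computer enumeration. Jang's lifting theorem [J] gives a way to carry complex results to odd characteristic. I know of no earlier proof of the whole theorem that is simpler than Keum's.

### What is new

The theorem is Keum's; the contribution here is the proof. It is built on the element $g^{20}$ of order 3 instead of the involution $g^{30}$, and has three steps.

1. Whatever $n$ is, $g^{20}$ fixes a curve of genus at least 5 (§3). One character identity replaces all the eigenvalue lists of [K1] and the cases it takes from [K2].
2. Such a curve forces an equation $y^2+x^3+f(t)=0$ with twelve distinct singular fibres (§4).
3. The symmetry of these twelve points of $\mathbb P^1$ determines $f$ and $g$ (§5).

The value $n=12$ is computed in the last line from the formula for $g$. So the case $n=60$, which is the longest part of [K1], needs no argument of its own. We use no lattice theory, Torelli theorem, lifting of automorphisms, holomorphic Lefschetz formula, quotient singularities, or classification of non-symplectic automorphisms.

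The idea of comparing $\ell$-adic traces with fixed loci, with the help of fact (B) below, comes from [K1], as does finishing with a Weierstrass equation. Over $\mathbb C$, the surfaces in Step 2 are known from the lattice-theoretic classification of automorphisms of order 3 by Artebani–Sarti [AS] and Taki [T]. We prove what we need directly.

## 2. Standard facts

Write $H^i$ for étale cohomology with coefficients in $\overline{\mathbb Q}_\ell$, where $\ell\neq\operatorname{char}k$, and $e$ for the Euler characteristic. A K3 surface has Betti numbers $1,0,22,0,1$. An automorphism is *tame* if its order is finite and invertible in $k$. An automorphism of a K3 surface is *symplectic* if it acts trivially on $H^0(\Omega^2)$.

We use three general facts, all of which are also inputs to [K1]. In characteristic 0 they reduce to the case $k=\mathbb C$.

**(A) Lefschetz formula** (see [DL, Theorem 3.2]). Let $h$ be a tame automorphism of a smooth projective $k$-scheme $Z$, possibly disconnected. The fixed scheme $Z^h$ is smooth, with tangent spaces $(T_zZ)^h$, and
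$$e(Z^h)=\sum_i(-1)^i\operatorname{tr}\big(h\mid H^i(Z)\big).$$
In particular, a nontrivial tame automorphism of a K3 surface acts nontrivially on the normal bundle of any curve that it fixes pointwise.

**(B)** If a tame automorphism of a K3 surface $X$ has order $n$ on $H^0(X,\Omega^2_X)$, then it has an eigenvalue of order $n$ on $H^2(X)$.

Over $\mathbb C$ this follows from the Hodge decomposition. In characteristic $p$, the module $H^2_{\rm crys}(X/W)$ is free over the Witt ring $W$, and its reduction $H^2_{\rm dR}(X)$ contains $H^0(X,\Omega_X^2)$ [D]. A tame automorphism is diagonalizable over $W$, and reduction preserves the orders of its eigenvalues. Finally, the crystalline and $\ell$-adic characteristic polynomials agree [KM].

**(C)** ([N]; [DK, Theorem 3.3 and Proposition 4.1].) A nontrivial tame symplectic automorphism of a K3 surface has order at most 8 and at most 8 fixed points.

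Everything else is textbook material: adjunction, the Hodge index theorem, elliptic pencils on K3 surfaces [H, Chapters 2 and 11], and Weierstrass equations [S, Chapter III].

## 3. The element of order 3 fixes a curve of genus at least 5

Let $X$ and $g$ be as in the Theorem, and put $G=\langle g\rangle$. By (A), all powers of $g$ have integer trace on $H^*(X)$, so the characteristic polynomial of $g$ has rational coefficients. Hence all characters of $G$ of a given order $d$ occur in $H^*(X)$ with the same multiplicity. Call it $a_d$.

For $q\in\{2,3,5\}$, put $\sigma_q=g^{60/q}$. Let $K_q\subset G$ be the subgroup of elements of order prime to $q$. It is cyclic, of order $15$, $20$, $12$ respectively, and it acts on the fixed locus $X^{\sigma_q}$.

**Lemma 1.** *A character $\chi$ of $K_q$ of order $d$ occurs in the virtual representation $\sum_i(-1)^iH^i(X^{\sigma_q})$ with multiplicity*
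$$c_q(d)=\begin{cases}a_d-a_{qd}&\text{if } q=3,5,\\ a_d+a_{2d}-2a_{4d}&\text{if } q=2.\end{cases}$$

*Proof.* Write $\sigma=\sigma_q$ and let $h\in K_q$. Both $\sigma$ and $h$ are powers of $\sigma h$, so $(X^\sigma)^h=X^{\sigma h}$. Applying (A) to each side gives
$$\sum_i(-1)^i\operatorname{tr}\big(h\mid H^i(X^\sigma)\big)=\operatorname{tr}\big(\sigma h\mid H^*(X)\big)=\sum_{\psi}a_{\operatorname{ord}\psi}\,\psi(\sigma)\,\psi(h),$$
where $\psi$ runs over the characters of $G$. So the multiplicity of $\chi$ is the sum of $a_{\operatorname{ord}\psi}\,\psi(\sigma)$ over the extensions $\psi$ of $\chi$ to $G$.

For $q=3,5$, one extension has order $d$ and value $1$ at $\sigma$. The other $q-1$ have order $qd$, and their values at $\sigma$ add up to $-1$. For $q=2$, the four extensions have orders $d,2d,4d,4d$ and values $1,1,-1,-1$ at $\sigma$. ∎

**Lemma 2.** $a_{60}>0$.

*Proof.* The symplectic subgroup of $G$ has order $m=60/n$. By (C) we have $m\le 8$, so $n\in\{60,30,20,15,12,10\}$.

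If $q\mid m$, then $\sigma_q$ is symplectic, and by (C) the cohomology of $X^{\sigma_q}$ is a permutation representation of $K_q$ on at most 8 points. The order of any character in it divides the length of some orbit. Hence $c_q(d)=0$ for $d>8$, and Lemma 1 gives
$$\begin{aligned}
5\mid m&\ \Longrightarrow\ a_{60}=a_{12},\\
3\mid m&\ \Longrightarrow\ a_{60}=a_{20}\ \text{ and }\ a_{30}=a_{10},\\
2\mid m&\ \Longrightarrow\ 2a_{60}=a_{15}+a_{30}.
\end{aligned}$$
For each of the six values of $n$ it follows that $2a_{60}\ge a_n$. (For $n=10$, use $2a_{60}\ge a_{30}=a_{10}$.) By (B), $a_n>0$. ∎

From now on put $\rho=\sigma_3=g^{20}$.

**Proposition 3.** *The fixed locus $X^\rho$ contains exactly one curve $D$ of positive genus, and this genus is at least 5.*

*Proof.* There are 16 characters of $G$ of order 60 and 8 of order 20. Since $16+8>\dim H^2(X)$, Lemma 2 forces $a_{20}=0$. So $c_3(20)=-a_{60}<0$, and therefore
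$$\text{all 8 characters of $K_3$ of order 20 occur in } H^1(X^\rho).\tag{$*$}$$

The locus $X^\rho$ is a disjoint union of points and smooth curves. Suppose one of these curves, $E$, has genus 1. Then $\rho$ preserves the elliptic fibration $|E|$. It acts nontrivially on the normal bundle of $E$, hence nontrivially on the base $\mathbb P^1$. So $X^\rho$ lies in two fibres, which gives $\dim H^1(X^\rho)\le4$ and contradicts $(*)$.

Thus $X^\rho$ contains a curve $D$ of genus $\gamma\ge2$. As $D^2=2\gamma-2>0$, the Hodge index theorem shows that the other curves in $X^\rho$ have negative self-intersection, so they are rational. Hence $G$ preserves $D$ and $H^1(X^\rho)=H^1(D)$. By $(*)$, $\gamma\geq4$.

Suppose $\gamma=4$, and let $h$ generate $K_3$. By $(*)$, the eigenvalues of $h$ on $H^1(D)$ are exactly the primitive 20th roots of unity. Their sum is $0$ and the sum of their squares is $2$. By (A), $h$ has two fixed points on $D$ while $h^2$ has none, which is absurd. ∎

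## 4. From the curve to an equation

**Proposition 4.** *There is a $g$-invariant elliptic fibration $\pi:X\to\mathbb P^1$ with a $g$-invariant section $O$. For any affine coordinate $t$ on $\mathbb P^1$, the generic fibre with origin $O$ has an equation*
$$y^2+x^3+f(t)=0,$$
*where $f\in k[t]$ is squarefree of degree 11 or 12.*

*Proof.* Let $\gamma\ge5$ be the genus of $D$. The normal bundle $N_D$ is the canonical bundle of $D$, and $H^1(X,\mathcal O_X)=0$. So there is a $G$-equivariant exact sequence
$$0\to k\to H^0(X,\mathcal O_X(D))\to H^0(D,N_D)\to0$$
whose last term has dimension $\gamma$. The automorphism $\rho$ acts trivially on $k$, and by (A) it acts on $N_D$ as a scalar $\varepsilon\neq1$. Hence the $\varepsilon$-eigenspace $V\subset H^0(X,\mathcal O_X(D))$ has dimension $\gamma$.

The space $V$ is $G$-stable. It defines a $G$-equivariant rational map
$$\varphi:X\dashrightarrow\mathbb P^{\gamma-1}\qquad\text{with}\qquad\varphi\circ\rho=\varphi.$$
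Let $Y$ be the closure of the image. It spans $\mathbb P^{\gamma-1}$, so $\deg Y\ge\gamma-\dim Y$. Let $M$ be the moving part of the linear system given by $V$. Both $D$ and $M$ are nef, and $D-M$ is linearly equivalent to the fixed part. Therefore
$$2\gamma-2=D^2\ \ge\ D\cdot M\ \ge\ M^2.\tag{$**$}$$

*The image is a curve.* Suppose $Y$ is a surface. Then $\deg\varphi\ge3$, because $\varphi\circ\rho=\varphi$. So $(**)$ gives
$$2\gamma-2\ge M^2\ge\deg\varphi\cdot\deg Y\ge3(\gamma-2),$$
that is, $\gamma\le4$. Hence $Y$ is a curve.

*The fibration.* Resolve the indeterminacy of $\varphi$ and take the Stein factorization $\widetilde X\to B\to Y$. Since $H^1(\widetilde X,\mathcal O)=0$, we have $B\cong\mathbb P^1$. The fibres of $\widetilde X\to B$ give a $G$-invariant pencil on $X$ without fixed components. If $F$ is a member, then $M\sim aF$ with $a\ge\deg Y\ge\gamma-1$.

Now $(**)$ gives $D\cdot F\le2$, and the Hodge index theorem gives
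$$0\le F^2\le (D\cdot F)^2/D^2\le 4/8.$$
So $F^2=0$, and the pencil has no base points. It defines a morphism $\pi:X\to\mathbb P^1$ with connected fibres of arithmetic genus 1. As $\operatorname{char}k\neq2,3$, this is an elliptic fibration. The curve $D$ has genus at least 5, so it is neither contained in a fibre nor a section. Thus $D\cdot F=2$.

*The section.* Since $\rho$ fixes $D$ pointwise, it acts trivially on the base. On a general fibre it has order 3 and has a fixed point, so by the Hurwitz formula it has exactly three. By (A), $X^\rho$ meets the fibre transversally in these three points. Two of them lie on $D$, so the third sweeps out a section $O$. This is the only section contained in $X^\rho$, so $g$ preserves it.

*The equation.* With origin $O$, the generic fibre is an elliptic curve over $k(t)$ with an automorphism $\rho$ of order 3. It therefore has an equation $y^2+x^3+f(t)=0$, in which $\rho$ fixes $y$ and multiplies $x$ by a primitive cube root of unity. Choose the equation minimal, meaning that $f\in k[t]$ has no root of multiplicity 6 or more. Then $\deg f\le12$, because $X$ is a K3 surface.

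The fixed points of $\rho$ other than $O$ are given by $x=0$. So $D\to\mathbb P^1$ is the double cover $y^2=-f(t)$. It has $2\gamma+2\ge12$ branch points. These are the roots of $f$ of odd multiplicity, together with $\infty$ if $\deg f$ is odd. As $\deg f\le12$, the polynomial $f$ must be squarefree of degree 11 or 12. ∎

## 5. Proof of the Theorem

Since $g$ is tame, we can choose the coordinate $t$ in Proposition 4 so that $g^*t=\lambda t$ for a root of unity $\lambda$. As $g$ preserves $O$, the functions $g^*x$ and $g^*y$ are again Weierstrass coordinates on the generic fibre, for the equation with $f(\lambda t)$ in place of $f(t)$. Two such coordinate systems differ by a scaling [S, III.1 and III.3.1]:
$$g^*x=u^2x,\qquad g^*y=u^3y,\qquad f(\lambda t)=u^6f(t),\qquad u\in k(t)^\times .$$
Because $f$ is squarefree, the last equation shows that $u$ has no zero or pole in $\mathbb A^1$. So $u\in k^\times$.

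Let $N$ be the order of $\lambda$. Iterating the last equation $N$ times gives $u^{6N}=1$. Hence $g^{6N}=1$, and so $10\mid N$.

The polynomial $f$ has 10, 11 or 12 nonzero roots, and multiplication by $\lambda$ permutes them in orbits of length $N$. Therefore $N=10$, and the nonzero roots form a single orbit. Since $\deg f\ge 11$, we get
$$f(t)=c\,t\,(t^{10}-b),\qquad b,c\in k^\times .$$
Rescaling $t,x,y$ by constants does not change the formulas for $g$, and makes $f=t^{11}-t$. Birational K3 surfaces are isomorphic, so this identifies $X$ with $X_{60}$.

Now $f(\lambda t)=\lambda f(t)$, so $\lambda=u^6$ and
$$g(t,x,y)=(u^6t,\ u^2x,\ u^3y).$$
The order of this map equals the order of $u$. Thus $u=\zeta^i$ with $i$ prime to 60, and $g=g_{60}^{\,i}$. This proves (2).

Finally, $g$ multiplies the regular 2-form $dx\wedge dt/y$ by $u^{2+6-3}=u^5$, which has order 12. This proves (1). ∎

**Remark.** As in [K1], the Theorem also covers complex analytic K3 surfaces. An automorphism of order 60 of such a surface is not symplectic, and a non-symplectic automorphism of finite order forces the surface to be projective [N].
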